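\documentclass[12pt,reqno,a4paper]{amsart}

\usepackage[margin=3cm,footskip=1cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\e}{{\mathrm e}}
\renewcommand{\d}{{\mathrm d}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\inp}[1]{\langle #1\rangle}
\newcommand{\vD}{{\mathcal D}}
\newcommand{\vH}{{\mathcal H}}
\newcommand{\Cc}{C^\infty_{\mathrm c}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{cond}[thm]{Condition}
\newtheorem{examples}[thm]{Examples}

\numberwithin{equation}{section}

\title[Absence of eigenvalues by bounded weights]{Absence of embedded eigenvalues on Riemannian manifolds by bounded weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
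We give a short proof of the theorem of Ito and Skibsted that a
Schr\"odinger operator on a Riemannian manifold with an expanding end has no
eigenvalues above an explicit critical energy. The hypotheses and the critical
energy are unchanged. One multiplier identity yields a Carleman estimate which
is uniform over all non-decreasing radial weights $F$ with $r|F''|$ small. This
class contains bounded weights of arbitrarily large slope. The estimate
therefore applies directly to a square-integrable eigenfunction and forces it
to vanish far out in the end. No a priori decay estimate is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and results}\label{sec:intro}

On a connected non-compact Riemannian manifold $(M,g)$ of dimension $d\ge1$,
which need not be complete, consider the operator
\begin{align*}
H=-\tfrac12\triangle+V\quad\text{in }\vH=L^2(M).
\end{align*}
Ito and Skibsted \cite[Theorem 1.5]{IS1} showed under four conditions that $H$
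has no eigenvalues above an explicit energy $E_0$.\footnote{Throughout,
\cite{IS1} means the preprint of September 2011. The journal version allows a
more flexible splitting of $\triangle r^2$, see the account in \cite{Li2}. We
do not treat that variant.} For earlier results in Euclidean space see
\cite{Ka,FHH2O}, and for asymptotically Euclidean and hyperbolic manifolds see
\cite{Do,Ku}. The purpose of this paper is to give a simpler, self-contained
proof of their theorem.

We begin by recalling the four conditions. The first describes an expanding
end by means of a function $r$. We write $\partial^r=\operatorname{grad}r$, and
every limit as $r\to\infty$ is uniform on $M$.

\begin{cond}\label{cond:geom}
The manifold carries an unbounded smooth function $r\colon M\to[1,\infty)$
with the following properties.
\begin{enumerate}[\normalfont (1)]
\item Its differential obeys $\limsup_{r\to\infty}|\d r|<\infty$.
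\item For some $c>0$, $\tilde c\in[c/2,c)$ and $r_0\ge1$,
\begin{gather}
\nabla^2r^2\ge cg\quad\text{on }\{r\ge r_0\},\label{eq:hess}\\
\liminf_{r\to\infty}\bigl(r\partial^r|\d r|^2+\tilde c|\d r|^2\bigr)>0,
\qquad\lim_{r\to\infty}\partial^r|\d r|^2=0.\label{eq:dr}
\end{gather}
\item One can write $\triangle r^2=\rho_1+\rho_2$ with real $\rho_1,\rho_2$
satisfying
\begin{align}
\rho_1=o(1),\quad\rho_2=O(r),\quad|\d\rho_2|=O(1)
\quad\text{as }r\to\infty.\label{eq:rho}
\end{align}
\end{enumerate}
\end{cond}

The function $r$ is not assumed to be proper or to be a distance function. The
only regularity of $\rho_2$ that we use is the one implicit in \eqref{eq:rho}:
it is locally Lipschitz where $r$ is large.

\begin{cond}\label{cond:pot}
The potential is a sum $V=V_1+V_2$ of real functions
$V_1\in L^2_{\mathrm{loc}}(M)$ and $V_2\in C^1(M)$ with
\begin{align*}
\lim_{r\to\infty}rV_1=0,\quad\limsup_{r\to\infty}|V_2|<\infty,\quad
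\limsup_{r\to\infty}r\partial^rV_2\le0.
\end{align*}
\end{cond}

In particular $H$ is a symmetric operator on $\Cc(M)$. The next condition
restricts the choice of self-adjoint extension. Fix a smooth $\chi\ge0$ on $\R$
which equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$, and put
$\chi_\nu=\chi(r/\nu)$ for $\nu\ge1$.

\begin{cond}\label{cond:dom}
A self-adjoint extension, also called $H$, is given, and to each
$\psi\in\vD(H)$ there corresponds a sequence $\psi_n\in\Cc(M)$ with
\begin{align*}
\lim_{n\to\infty}\bigl(\|\chi_\nu(\psi-\psi_n)\|
+\|\chi_\nu(H\psi-H\psi_n)\|\bigr)=0\quad\text{for all large }\nu.
\end{align*}
\end{cond}

The last condition is unique continuation.

\begin{cond}\label{cond:ucp}
A solution $\phi\in\vD(H)$ of $H\phi=E\phi$, $E\in\R$, which vanishes on a
non-empty open set is identically zero.
\end{cond}

The critical energy is
\begin{align}\label{eq:E0}
E_0=\limsup_{r\to\infty}
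\Bigl(V+\frac{|\d\rho_2|^2}{32(c-\tilde c)\tilde c}\Bigr).
\end{align}

\begin{thm}[Ito--Skibsted]\label{thm:main}
Under Conditions~\ref{cond:geom}--\ref{cond:ucp} the operator $H$ has no
eigenvalue in $(E_0,\infty)$.
\end{thm}

The proof in \cite{IS1} has two stages, as in \cite{FHH2O,FH}. First an
eigenfunction is shown to decay faster than every exponential, and then such
decay is shown to be impossible. The first stage is needed because the weights
$\e^{\sigma r}$ of the second stage are unbounded.

We use bounded weights instead. In Section~\ref{sec:carleman} we prove that for
$E>E_0$ and test functions $\psi$ supported far out,
\begin{align*}
\|\e^{F(r)}\psi\|\le C\|r\e^{F(r)}(H-E)\psi\|
\quad\text{whenever }F'\ge0\text{ and }r|F''|\le\epsilon,
\end{align*}
with $\epsilon,C>0$ independent of $F$. Since $\int^\infty r^{-1}\,\d r$
diverges, the slope $F'$ can start as high as we like and still descend to zero,
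so that $F$ stays bounded. In Section~\ref{sec:vanish} we insert such weights
and read off the theorem. The closest precedents for this strategy that we know
are the Euclidean Carleman estimates of Koch and Tataru \cite{KT} and of Datchev
\cite{Da}, see Section~\ref{sec:discussion}. The proof does not depend on that
section, and it uses neither the second limit in \eqref{eq:dr} nor the
restriction $\tilde c\ge c/2$ beyond $\tilde c>0$.

\smallskip

Integrals without limits are over $M$ with respect to the Riemannian measure,
and $\|\cdot\|$ and $\inp{\cdot,\cdot}$ are the $L^2$ norm and inner product of
functions or one-forms. We write $\nabla u$ for the gradient of $u$. A function
of one variable is identified with its composition with $r$, and primes are
derivatives in that variable. The value of a constant $C>0$ may change from one
formula to the next.

\section{Discussion and examples}\label{sec:discussion}

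Here we compare the argument with earlier ones and illustrate it on two model
ends.

\subsection{Earlier proofs}

\subsubsection{Commutator methods}
After a commutator formula \cite[Lemma 3.1]{IS1}, the original proof has four
parts:
\begin{enumerate}[1)]
\item a Mourre-type estimate (Corollary 3.2 there);
\item a bootstrap on the exponential decay rate, with regularized weights
(Proposition 4.1 and Section 5);
\item an approximation lemma in exponentially weighted graph norms (Lemma 4.2);
\item a second commutator argument, which excludes super-exponential decay
(Section 4).
\end{enumerate}
The division into a decay estimate and a vanishing argument is kept in the
later commutator method of \cite{IS2}, whose hypotheses are different, and in
its recent applications \cite{IT,It}.

Our Lemma~\ref{lem:identity} is a classical identity of Rellich type. It is a
form of the commutator formula of \cite{Do,IS1}, and our multiplier is the
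conjugate operator of \cite{IS1} up to a constant factor and a term which is
bounded for large $r$. The positivity we extract from it is the same as in 1).
Parts 1), 2) and 4) are replaced by the single computation in
Proposition~\ref{prop:carleman}. In place of 3) a Caccioppoli inequality for
test functions suffices, because Condition~\ref{cond:dom} is invoked only on
sets where $r$ is bounded. We never differentiate the eigenfunction.

\subsubsection{Energy functions}
Another approach, going back to Kato \cite{Ka}, studies integrals over the
level sets of $r$. It was developed on manifolds by Kumura \cite{Ku} and Liu
\cite{Li1,Li2}. It also gives lower bounds on the growth of solutions, but these
papers take $r$ to be an exact distance function.

\subsubsection{Carleman estimates}
Koch and Tataru \cite[Sections 2 and 3]{KT} treat much rougher potentials on
$\R^d$. They use one Carleman estimate, uniform over a two-parameter family of
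weights which begin like $\tau\sqrt{|x|}$ and are flattened at infinity, where
the positive energy compensates for the loss of convexity. They first remove the
flattening to obtain decay, and then let $\tau\to\infty$. Datchev \cite{Da},
building on Cardoso and Vodev \cite{CV}, proves semiclassical resolvent bounds
with a non-decreasing weight which is constant near infinity.

The idea of levelling off a weight at the expense of the energy is thus taken
from these works. Our contribution is to observe that the two requirements
$F'\ge0$ and $r|F''|\le\epsilon$ suffice under
Conditions~\ref{cond:geom} and \ref{cond:pot}, for every $c>0$ and every
$E>E_0$. The second requirement makes $F''$ a perturbation of the same kind as
$V_1$. Hence $F''$ is never differentiated, and no distinction is needed between
regions of large and small slope.

\subsection{Model ends}
Let $V=0$, and let $g=\d r\otimes\d r+f(r)h$ in an end, where $h$ is a metric
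on the cross-section. In the following two cases, taken from
\cite[Examples 2.2]{IS1}, Condition~\ref{cond:geom} holds with $c=2$,
$\tilde c=1$ and $\rho_1=0$. We record the multiplier $D$ of \eqref{eq:D} and
the quadratic expression $Q$ of \eqref{eq:Q} whose positivity drives the proof.
Here $a=F'$.

\begin{examples}
\begin{enumerate}[(1)]
\item For the conic end $f=r^2$ we have $\rho_2=2d$ and $D=2r\partial^r+d-1$.
Then
\begin{align*}
Q=|\d u|^2+2Eu^2+a^2u^2,
\end{align*}
which is positive definite for all $a\ge0$ exactly when $E>0=E_0$.
\item For the hyperbolic end $f=\e^{2\kappa r}$, $\kappa>0$, we have
$\rho_2=2+2\kappa(d-1)r$ and $D=2r\partial^r+\kappa(d-1)r$. Then
\begin{align*}
Q=|\d u|^2-\kappa(d-1)|u||\d u|+2Eu^2+a^2u^2,
\end{align*}
which is positive definite for all $a\ge0$ exactly when
$E>\kappa^2(d-1)^2/8=E_0$.
\end{enumerate}
\end{examples}

\section{Carleman-type estimate}\label{sec:carleman}

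This section uses only Conditions~\ref{cond:geom} and \ref{cond:pot}. Note that
\begin{align}\label{eq:lapr}
r\triangle r=\tfrac12\triangle r^2-|\d r|^2.
\end{align}
After increasing $r_0$ we may therefore assume that on $\{r>r_0\}$ the function
$\rho_2$ is locally Lipschitz and
\begin{align}\label{eq:bounded}
|\d r|+|\triangle r|+|\rho_1|+r^{-1}|\rho_2|+|\d\rho_2|+|V_1|+|V_2|\le C.
\end{align}
Our multiplier is
\begin{align}\label{eq:D}
D=2r\partial^r+\tfrac12\rho_2-\tilde c
=2r\partial^r+\tfrac12(\triangle r^2)-b;\qquad b=\tilde c+\tfrac12\rho_1.
\end{align}

\begin{lemma}\label{lem:identity}
For real $W\in C^1(M)$ and real $u\in\Cc(\{r>r_0\})$,
\begin{align}\label{eq:identity}
\begin{split}
\int(-\triangle u-Wu)\,Du=\int\Bigl\{&(\nabla^2r^2-bg)(\nabla u,\nabla u)
+\tfrac12u\,g(\nabla\rho_2,\nabla u)\\
&+(r\partial^rW+bW)u^2\Bigr\}.
\end{split}
\end{align}
\end{lemma}

\begin{proof}
By Green's formula the left-hand side is the integral of
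$g(\nabla u,\nabla Du)-WuDu$. Put $L=|\d u|^2-Wu^2$. Since
$2r\partial^r=\nabla r^2$, the product rule turns this integrand into
\begin{align*}
(\nabla^2r^2)(\nabla u,\nabla u)+\tfrac12u\,g(\nabla\rho_2,\nabla u)
+(r\partial^rW)u^2+\bigl(r\partial^r+\tfrac12\rho_2-\tilde c\bigr)L.
\end{align*}
The vector field $r\partial^r$ has divergence $\frac12(\rho_1+\rho_2)$, so the
last term integrates to $-\int bL$.
\end{proof}

\begin{proposition}\label{prop:carleman}
For each $E>E_0$ there are $\epsilon,C>0$ and $r_1\ge r_0$ with the following
property. If $F\in C^\infty([1,\infty))$ is real and
\begin{align}\label{eq:weights}
F'\ge0,\qquad r|F''|\le\epsilon,
\end{align}
then
\begin{align}\label{eq:carleman}
\|\e^F\psi\|\le C\|r\e^F(H-E)\psi\|\quad\text{for all }\psi\in\Cc(\{r>r_1\}).
\end{align}
\end{proposition}

\begin{proof}
We choose $\epsilon$ and $r_1$ at the end. The constants below do not depend on
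them, nor on $F$ or $\psi$. As $H$ has real coefficients, we may take $\psi$
real. Put
\begin{align*}
u=\e^F\psi,\qquad a=F',\qquad W=2(E-V_2)+a^2|\d r|^2.
\end{align*}
We have
\begin{align*}
-\e^F\triangle\psi=-\triangle u-a^2|\d r|^2u
+a(2\partial^r+\triangle r)u+a'|\d r|^2u,
\end{align*}
and hence, by \eqref{eq:lapr} and \eqref{eq:D},
\begin{align}\label{eq:conj}
2\e^F(H-E)\psi=(-\triangle-W)u+\frac ar\bigl(D+b-|\d r|^2\bigr)u
+\bigl(a'|\d r|^2+2V_1\bigr)u.
\end{align}
We multiply by $Du$, integrate, and bound the three resulting terms from below.
To measure errors we use the functions
\begin{align*}
N=|\d u|^2+(1+a^2)u^2,\qquad
\delta=\epsilon+r^{-1}+|\rho_1|+r|V_1|+\max\{r\partial^rV_2,0\}.
\end{align*}
By \eqref{eq:bounded},
\begin{align}\label{eq:Du}
|Du|\le CrN^{1/2}.
\end{align}

For the first term of \eqref{eq:conj} we apply Lemma~\ref{lem:identity}, in
which
\begin{align*}
r\partial^rW+bW={}&2b(E-V_2)-2r\partial^rV_2\\
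&+a^2\bigl(r\partial^r|\d r|^2+b|\d r|^2\bigr)+2raa'|\d r|^4.
\end{align*}
Substitute $b=\tilde c+\frac12\rho_1$ and $E-V_2=E-V+V_1$, and use
\eqref{eq:hess}, \eqref{eq:bounded} and $|2raa'|\le\epsilon(1+a^2)$. This shows
that the integrand on the right of \eqref{eq:identity} is at least
$Q-C\delta N$, where
\begin{align}\label{eq:Q}
\begin{split}
Q={}&(c-\tilde c)|\d u|^2-\tfrac12|\d\rho_2||u||\d u|+2\tilde c(E-V)u^2\\
&+\bigl(r\partial^r|\d r|^2+\tilde c|\d r|^2\bigr)a^2u^2.
\end{split}
\end{align}
The first line is a quadratic form in $(|\d u|,|u|)$ with bounded coefficients,
leading coefficient $c-\tilde c>0$ and determinant
\begin{align*}
2\tilde c(c-\tilde c)\Bigl(E-V-\frac{|\d\rho_2|^2}{32(c-\tilde c)\tilde c}\Bigr).
\end{align*}
Since $E>E_0$, this form is uniformly positive definite for large $r$. By the
first part of \eqref{eq:dr}, the coefficient of $a^2u^2$ also has a positive
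lower bound for large $r$. Thus there are $\gamma>0$ and $r_2\ge r_0$,
independent of $\epsilon$, $F$ and $\psi$, such that $Q\ge\gamma N$ on
$\{r>r_2\}$.

For the second term we use $a\ge0$ and $(s+t)s\ge-t^2/4$ to get
\begin{align*}
\frac ar\bigl(Du+(b-|\d r|^2)u\bigr)Du
\ge-\frac a{4r}\bigl(b-|\d r|^2\bigr)^2u^2\ge-C\delta N.
\end{align*}

For the third term \eqref{eq:weights} and \eqref{eq:Du} give
\begin{align*}
\bigl|(a'|\d r|^2+2V_1)u\,Du\bigr|\le C(\epsilon+r|V_1|)N\le C\delta N.
\end{align*}

Adding up, we obtain for $r_1\ge r_2$
\begin{align*}
\int(\gamma-C\delta)N\le2\int\bigl(\e^F(H-E)\psi\bigr)Du.
\end{align*}
Now $\delta\to\epsilon$ as $r\to\infty$. We can therefore fix $\epsilon$ so small
and $r_1$ so large that $C\delta\le\gamma/2$ on $\{r>r_1\}$. By \eqref{eq:Du}
and the Cauchy--Schwarz inequality,
\begin{align*}
\frac\gamma2\int N\le C\|r\e^F(H-E)\psi\|\Bigl(\int N\Bigr)^{1/2}.
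\end{align*}
Since $\|\e^F\psi\|^2\le\int N<\infty$, this proves \eqref{eq:carleman}.
\end{proof}

\section{Vanishing of eigenstates}\label{sec:vanish}

To apply Proposition~\ref{prop:carleman} we cut off at a small and at a large
value of $r$. One bound handles both cutoffs. Let $\|\cdot\|_\nu$ denote the
$L^2$ norm on the set $\Omega_\nu=\{\nu\le r\le2\nu\}$.

\begin{lemma}\label{lem:cutoff}
There is $C>0$ such that for all $\nu>r_0$ and $\psi\in\Cc(M)$ the function
$[H,\chi_\nu]\psi$ is supported in $\Omega_\nu$ and
\begin{align*}
\|r[H,\chi_\nu]\psi\|\le C\bigl(\|\psi\|_\nu+\|H\psi\|_\nu\bigr).
\end{align*}
\end{lemma}

\begin{proof}
With $\zeta=r\chi_\nu'=(r/\nu)\chi'(r/\nu)$ we have
\begin{align*}
r[H,\chi_\nu]\psi=-\zeta\partial^r\psi
-\tfrac12\bigl(r\chi_\nu''|\d r|^2+\zeta\triangle r\bigr)\psi.
\end{align*}
The functions $\zeta$, $|\d\zeta|$ and $r\chi_\nu''$ are supported in
$\Omega_\nu$ and bounded uniformly in $\nu$. By \eqref{eq:bounded} it only
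remains to estimate $\|\zeta\,\d\psi\|$. Green's formula gives
\begin{align*}
\|\zeta\,\d\psi\|^2
&=2\Re\inp{\zeta^2\psi,(H-V)\psi}-2\Re\inp{\psi\,\d\zeta,\zeta\,\d\psi}\\
&\le C\bigl(\|\psi\|_\nu^2+\|H\psi\|_\nu^2\bigr)+\tfrac12\|\zeta\,\d\psi\|^2,
\end{align*}
and the last term is absorbed on the left.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\phi\in\vD(H)$ solve $H\phi=E\phi$ with $E>E_0$. Take $\epsilon$ and $r_1$
from Proposition~\ref{prop:carleman}, and take a sequence $\psi_n\in\Cc(M)$ for
$\phi$ from Condition~\ref{cond:dom}. Since $\chi_{\nu/2}=1$ on $\{r\ge\nu\}$,
we can fix $\nu>r_1$ such that
\begin{align}\label{eq:approx}
\psi_n\to\phi\quad\text{and}\quad H\psi_n\to E\phi
\quad\text{in }L^2(\{r\ge\nu\}).
\end{align}
For $R\ge1$ define
\begin{align*}
F(r)=\frac\epsilon2\int_1^r\ln\Bigl(1+\frac{R^2}{t^2}\Bigr)\,\d t.
\end{align*}
Then $F'\ge0$ and $r|F''|=\epsilon R^2/(r^2+R^2)\le\epsilon$, so
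\eqref{eq:weights} holds. Moreover
\begin{align}\label{eq:F}
F\le\tfrac12\epsilon R^2,\qquad
F(3\nu)-F(2\nu)\ge\epsilon\nu\ln\frac R{3\nu}.
\end{align}

For $\mu>3\nu$ put $\eta=\chi_\nu-\chi_\mu$. This function is supported in
$\{\nu\le r\le2\mu\}$ and equals $1$ on $\{2\nu\le r\le\mu\}$. We apply
\eqref{eq:carleman} to $\eta\psi_n\in\Cc(\{r>r_1\})$, for which
\begin{align*}
(H-E)\eta\psi_n=\eta(H-E)\psi_n+[H,\chi_\nu]\psi_n-[H,\chi_\mu]\psi_n.
\end{align*}
As $r\e^F\eta$ is bounded, the contribution of the first term tends to zero as
$n\to\infty$, by \eqref{eq:approx}. For the other two terms we use
Lemma~\ref{lem:cutoff} and the monotonicity of $F$. In the limit $n\to\infty$
we obtain
\begin{align*}
\e^{F(3\nu)}\|\phi\|_{L^2(\{3\nu<r<\mu\})}\le\|\e^F\eta\phi\|
\le C\bigl(\e^{F(2\nu)}\|\phi\|_\nu+\e^{F(2\mu)}\|\phi\|_\mu\bigr),
\end{align*}
with $C$ independent of $\mu$ and $R$.

Let $\mu\to\infty$ with $R$ fixed. The last term tends to zero, because $F$ is
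bounded and $\phi\in L^2(M)$. By \eqref{eq:F} this leaves
\begin{align*}
\|\phi\|_{L^2(\{r>3\nu\})}\le C(3\nu/R)^{\epsilon\nu}\|\phi\|.
\end{align*}
Letting $R\to\infty$ we find that $\phi=0$ on the open set $\{r>3\nu\}$, which
is non-empty since $r$ is unbounded. Condition~\ref{cond:ucp} now gives
$\phi=0$.
\end{proof}

\end{document}
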